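\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\fp{\mathfrak p}
\def\sln{\mathfrak{sl}_n}
\def\gln{\mathfrak{gl}_n}
\def\pL{\mathsf L}
\def\pR{\mathsf R}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Random Order Ideals, Log-Concavity and Frobenius Maximal Parabolics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fp(a,b)$ be a Frobenius maximal parabolic subalgebra of $\sln$, with
principal element $\widehat F$. The eigenvalue multiplicities of
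$\ad_{\widehat F}$ on $\fp(a,b)$ and on $\gln$ are known to be unimodal. We prove
that both sequences satisfy the strict log-concavity inequality at every
eigenvalue whose multiplicity exceeds an absolute constant. Consequently both are
strictly log-concave whenever the continued fraction of $a/b$ is long enough, and
hence for a set of coprime pairs of density one. Log-concavity was previously
known only for a set of density zero. It also follows that the log-concavity
conjecture is equivalent to its restriction to a finite set of pairs. The proof
interprets the multiplicities as the size distribution of a random order ideal in
a doubled fence poset.
\end{abstract}

\maketitle

\section{Introduction}

A Lie algebra $\mathfrak L$ is \emph{Frobenius} if the form $F([x,y])$ is
non-degenerate for some $F\in\mathfrak L^*$. The equation
$F\circ\ad_{\widehat F}=F$ then singles out the \emph{principal element}
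$\widehat F$, and the spectrum of $\ad_{\widehat F}$ is symmetric about $\frac12$
\cite{Ooms}. The maximal parabolic $\fp(a,b)\subset\sln$ with blocks of sizes $a$
and $b=n-a$ is Frobenius exactly when $\gcd(a,b)=1$ \cite{Elashvili}, and its
eigenvalues are then integers \cite{GG}. We write $d_\lambda$ and
$\delta_\lambda$ for the multiplicities of $\lambda$ on $\fp(a,b)$ and on $\gln$.
Thus $d_\lambda=d_{1-\lambda}$ and $\delta_\lambda=\delta_{-\lambda}$.

Giaquinto, Irving, Lauve and Mastnak \cite{GILM} proved that $(d_\lambda)$ and
$(\delta_\lambda)$ are unimodal, using good gradings and the unimodality of rank
polynomials of fence posets \cite{OR}. Coll \cite{Coll} showed that $(d_\lambda)$
is strictly unimodal. He also showed that unimodality fails for general
parabolics \cite{Coll2}.

The main remaining conjecture for maximal parabolics is that $(d_\lambda)$ is
always log-concave; see \cite{Coll}. Mayers and Russoniello \cite{MR} established
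this for several families. The strongest result to date is Coll's \cite{Coll}:
for $a\geq b$, log-concavity holds if $a\equiv\pm1,\pm2,\pm3\pmod b$ and, with
the help of a computer, if $b\leq128$. These results cover $O(x\log x)$ of the
roughly $3x^2/\pi^2$ coprime pairs with $a+b\le x$. Our main result applies to
every pair.

\begin{theorem}\label{th:main}
There is an absolute constant $K$ with the following property. Let $\fp(a,b)$ be
Frobenius, and let $(c_\lambda)$ be either $(d_\lambda)$ or $(\delta_\lambda)$.
\begin{enumerate}
\item On its support, $(c_\lambda)$ decreases strictly away from its center of
symmetry.
\item If $c_\lambda\geq K$, then $c_\lambda^2>c_{\lambda-1}c_{\lambda+1}$.
\end{enumerate}
\end{theorem}

Part (1) for $(d_\lambda)$ is Coll's theorem; the substance is Part (2). Together
they show that, for any pair $(a,b)$, log-concavity can fail only within $K$
places of the two ends. For $a>b$, write $a/b=[q_1,\dots,q_m]$ as a continued
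fraction with $q_m\geq2$. Interchanging $a$ and $b$ changes neither sequence.

\begin{corollary}\label{cor:main}
Let $K$ be as in Theorem~\ref{th:main}.
\begin{enumerate}
\item If $m\geq K$, or if every $q_i\geq K+2$, then $(d_\lambda)$ and
$(\delta_\lambda)$ are strictly log-concave.
\item Both are strictly log-concave for all but $O(x(\log x)^K)$ of the coprime
pairs with $a+b\leq x$.
\item Either sequence is log-concave for all coprime pairs if and only if it is
log-concave for the finitely many pairs with $m<K$ and every $q_i\leq K+2$.
\end{enumerate}
\end{corollary}

We do not prove the full conjecture. Our argument uses compactness and gives no
numerical value of $K$, so we have not carried out the finite check in (3).

The approach is probabilistic. Both sequences count order ideals in two copies of
a fence. To examine the coefficient of index $j$, we weight an ideal $I$ by
$t^{|I|}$ and choose $t$ so that the expected size is $j$. Obtaining
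log-concavity from such a tilt and a local limit theorem is a classical idea; see
Odlyzko and Richmond \cite{OdR}. Here the summands are dependent, as in
Dobrushin's theorem \cite{Dobrushin}, and a few long segments of the fence may
carry most of the variance, so the limit need not be Gaussian. We show that it is
nevertheless the convolution square of a log-concave law. This gives a strict
inequality unless a single segment dominates, and that case is handled by an
exact formula.

Section~\ref{sec:fences} sets up the doubled fence and proves Part (1).
Section~\ref{sec:random} collects estimates for random ideals.
Section~\ref{sec:local} proves the local limit theorem, and
Section~\ref{sec:long} treats a dominant segment. The pieces are assembled in
Section~\ref{sec:proof}, and Section~\ref{sec:remarks} describes what remains
open.

\section{Maximal Parabolics and Fence Posets}\label{sec:fences}

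For a Laurent polynomial $H=\sum H_rt^r$, put $\bar H(t)=H(t^{-1})$ and
$|H|^2=H\bar H$. Inequalities between polynomials are coefficientwise, and
$[k]_t=1+t+\dots+t^{k-1}$. We call $H\geq0$ \emph{symmetric unimodal} if $H_r$ is
a nonincreasing function of $|r|$. It is standard that sums and products preserve
this property.

\subsection{The two characters}
We recall the description of the spectrum from \cite[Sections 2--4]{GILM}. Each
coprime pair $(a,b)$ is reached from $(1,1)$ by a unique word $w$ in the moves
$\pL:(a,b)\mapsto(a,a+b)$ and $\pR:(a,b)\mapsto(a+b,b)$. Put $N=|w|+1$. The
\emph{fence} $P_w$ is the poset on $\{1,\dots,N\}$ in which $i+1$ covers $i$ if
the $i$th letter is $\pL$, and $i$ covers $i+1$ otherwise. Let $A$ and $B$ be the
sums of $t^{|I|}$ over the order ideals $I$ that do and do not contain $N$,
respectively. Their sum is the \emph{rank polynomial} of $P_w$. Starting from
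$(t,1)$, they are generated by
\begin{equation}\label{eq:moves}
\pL:(A,B)\mapsto(tA,A+B),\qquad \pR:(A,B)\mapsto(t(A+B),B).
\end{equation}
They also enumerate by rank the meander vertices in the two blocks, and the
eigenvalue of a matrix unit is a difference of two ranks. Hence
\begin{equation}\label{eq:chars}
\sum_\lambda d_\lambda t^\lambda=|A|^2+|B|^2+A\bar B-1,\qquad
\sum_\lambda\delta_\lambda t^\lambda=|A+B|^2 .
\end{equation}

Interchanging $\pL$ and $\pR$ replaces $(A,B)$ by $t^N(\bar B,\bar A)$ and
preserves \eqref{eq:chars}. Deleting the down-set or the up-set of $N$ shows that
each of $A,B$ is a monomial times the rank polynomial of a smaller, possibly
empty, fence.

A \emph{run} of $w$ is a maximal block of equal letters. By the Euclidean
algorithm, the run lengths are $(k_1,\dots,k_m)=(q_m-1,q_{m-1},\dots,q_1)$.

\subsection{Strict unimodality}
The first-difference identity used in the next proof also underlies Coll's
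argument in \cite{Coll}.

\begin{proposition}\label{prop:strict}
We have $d_1>d_2>\dots>d_N>0$ and $\delta_0>\delta_1>\dots>\delta_N>0$, and all
later terms vanish. In particular, $|H|^2$ is symmetric unimodal whenever $H$ is
the rank polynomial of a fence.
\end{proposition}

\begin{proof}
The later terms vanish by \eqref{eq:chars}. We induct on $N$. Put $W=A\bar B$.
The moves \eqref{eq:moves} send $W$ to $t(W+|A|^2)$ and $t(W+|B|^2)$. Therefore
$W=\sum_{r=1}^Nt^rE^{(r)}$, where each $E^{(r)}$ has the form $|H|^2$ for a
smaller fence. By induction $E^{(r)}$ is symmetric unimodal, and by the
Cauchy--Schwarz inequality its maximum at $0$ is strict. From \eqref{eq:chars}
and $d_{\lambda+1}=d_{-\lambda}$ we get, for $\lambda\geq0$,
\[
d_\lambda-d_{\lambda+1}=W_\lambda-W_{-\lambda},\qquad
\delta_\lambda-\delta_{\lambda+1}=W_\lambda-W_{-\lambda-1}+\mathbf 1_{\lambda=0}.
\]
Each summand $t^rE^{(r)}$ contributes a nonnegative amount to both differences.
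For $1\leq\lambda\leq N$, the summand with $r=\lambda$ contributes a positive
amount.
\end{proof}

\subsection{The doubled fence}
Assume $m\geq1$. Let $\Pi$ be the disjoint union of $P_w$ and its dual, the
latter on $\{1',\dots,N'\}$. We arrange the elements along a path in the order
$1,\dots,N,N',\dots,1'$. There are two cases. In the \emph{ambient case}, every
order ideal of $\Pi$ is called \emph{admissible}. In the \emph{parabolic case},
the admissible ideals are those that do not contain both $N$ and $N'$.

Let $f_j$ count admissible ideals of size $j$, and let $f(t)=\sum f_jt^j$. The
ideals of the dual are the complements of the ideals of $P_w$. So
$f(t)=t^Nh((A,B),(A,B))$, where
\[
h(\mathbf x,\mathbf y)=
\begin{cases}
(x_1+x_2)(\bar y_1+\bar y_2)&\text{in the ambient case,}\\
x_1\bar y_1+x_2\bar y_2+x_2\bar y_1&\text{in the parabolic case.}
\end{cases}
\]
By \eqref{eq:chars}, $f_j=\delta_{N-j}$ in the ambient case and
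$f_j=d_{N-j}+\mathbf 1_{j=N}$ in the parabolic case.

Call $j$ \emph{relevant} if $1\le j\le N-1$ in the ambient case, or
$1\le j\le N-2$ in the parabolic case. Proposition~\ref{prop:strict} gives the
strict log-concavity inequalities at the center, and those at the ends are
trivial. By symmetry, the remaining ones are
\begin{equation}\label{eq:goal}
f_j^2>f_{j-1}f_{j+1}\qquad(j\text{ relevant}).
\end{equation}
We will twice use the identity
\begin{equation}\label{eq:defect}
f_j^2-f_{j-1}f_{j+1}=(f_j-f_{j-1})(f_{j+1}-f_j)-f_j(f_{j+1}-2f_j+f_{j-1}).
\end{equation}

Maximal and minimal elements of $\Pi$ are called \emph{peaks} and
\emph{valleys}. There are $m+1$ of each. One of $N,N'$ is a peak and the other is
a valley. Deleting an up-set from an admissible ideal leaves it admissible.

Let $\Gamma_1,\dots,\Gamma_{2m}$ be the maximal chains of $\Pi$, in order along
the path. The chain $\Gamma_i$ has $k_i+1$ elements, where we set
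$k_{2m+1-i}=k_i$. Its \emph{interior} is obtained by removing its peak and its
valley. We say that $\Gamma_i$ is \emph{free} in $I$ if $I$ contains its valley
but not its peak. The possible intersections of $I$ with the interior of a free
chain have generating function $[k_i]_t$. The interior of any other chain is
forced to be empty or full.

\section{Random Order Ideals}\label{sec:random}

Fix $0<t\leq1$, and choose an admissible $I$ with probability $t^{|I|}/f(t)$. Put
\[
X=|I|,\qquad X_i=|I\cap\Gamma_i|,\qquad \ell_i=[k_i]_t,\qquad
V=t\sum_{i=1}^{2m}\ell_i^2 .
\]
We have the elementary bounds
\begin{equation}\label{eq:ell}
\ell_i\leq\min\{k_i,(1-t)^{-1}\}\leq2\ell_i,\qquad k_i^2t^{k_i}\leq\ell_i^2 .
\end{equation}
The letters $c,C$ denote positive absolute constants, which may change from line
to line.

\subsection{Moments and mixing}

\begin{lemma}\label{lem:moments}
We have $\EE X_i^p\leq Ct\ell_i^p$ for $p=1,2,3$. The peak of $\Gamma_i$ lies in
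$I$ with probability at most $t^{k_i}/\ell_i$, and $\Gamma_i$ is free with
probability at least $1-3/\ell_i$.
\end{lemma}

\begin{proof}
Condition on $I\setminus\Gamma_i$. Only the peak and the valley of $\Gamma_i$
have neighbors outside $\Gamma_i$. Hence $\PP(X_i=r)$ becomes proportional to
$t^r$ on an interval $[\alpha,\beta]$ with $\alpha\in\{0,1\}$ and
$\beta\in\{k_i,k_i+1\}$. There is one exception. In the parabolic case, if the
valley is one of $N,N'$ and the other lies in $I$, then $X_i=0$.

This description gives $\EE X_i^p\leq C\ell_i^p$ and the bound for the peak.
Outside the exception, the valley is absent with probability at most $1/\ell_i$.
The exception requires the peak of $\Gamma_{2m+1-i}$ to be present, so it too has
probability at most $1/\ell_i$. This proves the last assertion.

It remains to gain a factor $t$ when $t\leq2/3$. Suppose $X_i=r\geq1$, and delete
from $I$ the up-set of the valley of $\Gamma_i$. This removes $r$ elements of
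$\Gamma_i$ and $r'\geq0$ further elements. For fixed $r$ and $r'$ the map is
injective, so $\PP(X_i=r)\leq\sum_{r'\geq0}t^{r+r'}\leq3t^r$.
\end{proof}

In the next lemma we allow each $x\in\Pi$ its own \emph{activity} $t_x\in(0,2]$,
so that $I$ has weight $\prod_{x\in I}t_x$.

\begin{lemma}\label{lem:mixing}
Let $Z_i$ be a function of $I\cap\Gamma_i$, and let $Z=\sum Z_i$. Then
\[
\Var Z\leq C\sum\EE Z_i^2,\qquad |\EE(Z-\EE Z)^3|\leq C\sum\EE|Z_i|^3 .
\]
In particular, when all activities equal $t\le 1$, we have $\Var X\leq CV$.
\end{lemma}

\begin{proof}
All constraints involve neighbors on the path, so the indicators
$\mathbf 1_{x\in I}$ form a Markov chain. A peak can always be deleted, so it is
absent with probability at least $1/3$, whatever the other indicators are. Thus
each transition from one peak to the next contracts total variation distance by a
factor $2/3$. It follows that
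\[
|\PP(\mathcal B\mid\mathcal A)-\PP(\mathcal B)|\leq\phi:=C(2/3)^{(i'-i)/2}
\]
whenever $i\le i'$, the event $\mathcal A$ depends on $\Gamma_1,\dots,\Gamma_i$,
and $\mathcal B$ depends on $\Gamma_{i'},\dots,\Gamma_{2m}$. For random variables
$Y,Y'$ depending on these two groups of chains, Ibragimov's inequality
\cite[Section 1.2.2]{Doukhan} states that
\[
|\Cov(Y,Y')|\leq2\phi^{1/p}\|Y\|_p\|Y'\|_q\qquad(1/p+1/q=1).
\]

Center the $Z_i$. Taking $p=2$ and summing gives the variance bound. For
$i\leq i'\leq i''$, split the product $Z_iZ_{i'}Z_{i''}$ at the larger of the two
gaps and take $p=3$ or $p=3/2$. This gives
\[
|\EE Z_iZ_{i'}Z_{i''}|\leq
C\rho^{i''-i}\bigl(\EE|Z_i|^3+\EE|Z_{i'}|^3+\EE|Z_{i''}|^3\bigr)
\]
with an absolute $\rho<1$, and summing gives the second bound.

Finally, assign each element of $\Pi$ to one chain containing it. Then
$X=\sum Z_i$ with $0\leq Z_i\leq X_i$, and Lemma~\ref{lem:moments} applies.
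\end{proof}

\subsection{The characteristic function}

\begin{lemma}\label{lem:fourier}
Let $\varphi(\theta)=\EE e^{\mathrm i\theta X}$ and $0<|\theta|\leq\pi$.
\begin{enumerate}
\item If $t\geq1/2$ and $T$ is a set of four indices, then
$|\varphi(\theta)|\leq C\prod_{i\in T}(\ell_i|\theta|)^{-1}$.
\item There is a set $\mathcal I$, containing all but at most six of the indices,
such that
$|\varphi(\theta)|\leq\prod_{i\in\mathcal I}(1+\ell_i^2\theta^2)^{-ct}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=te^{\mathrm i\theta}$, so that $\varphi(\theta)=f(z)/f(t)$. For $t\geq1/2$
we have $|[k]_z|\leq C/|\theta|$.

(1) Let $\omega$ be the part of $I$ outside the interiors of the four chains. For
fixed $\omega$, each interior contributes $[k_i]_z$ or a power of $z$. Hence
$|f(z)|\leq C\theta^{-4}\sum_\omega t^{|\omega|}$.

Now modify $\omega$ by deleting the peaks of the four chains and the peak among
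$N,N'$, and by adding the valleys of the four chains. The result $\omega^*$ again
comes from an admissible ideal, in which all four chains are free. The map
$\omega\mapsto\omega^*$ is at most $2^9$-to-one, and
$t^{|\omega^*|}\geq2^{-4}t^{|\omega|}$. Therefore
$f(t)\geq c\bigl(\prod_{i\in T}\ell_i\bigr)\sum_\omega t^{|\omega|}$.

(2) We first claim that, for $k\geq2$ and $\ell=[k]_t$,
\begin{equation}\label{eq:box}
\beta:=|[k]_z|/\ell\leq(1+\ell^2\theta^2)^{-ct}.
\end{equation}
Indeed,
\[
1-\beta^2=4\ell^{-2}\sum_{r=1}^{k-1}t^r[k-r]_{t^2}\sin^2(r\theta/2).
\]
For $r\leq\max\{1,\ell/4\}$ we have $t^r\geq3t/4$ and $[k-r]_{t^2}\geq\ell/2$.
These terms alone give $1-\beta^2\geq ct\min\{1,\ell^2\theta^2\}$, which proves
\eqref{eq:box} when $\ell|\theta|$ is bounded. When $\ell|\theta|$ is large we
have $\ell>2$, hence $t>1/2$, and $\beta\leq C/(\ell|\theta|)$ suffices.

A \emph{hill} is a union of two chains that share a peak and contain neither $N$
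nor $N'$. Let $\mathcal I$ index the chains that lie in hills. At most three
chains in each half of $\Pi$ are omitted.

Consider a hill whose chains have lengths $k\geq k'$, and condition on everything
outside it. Each of its two valleys is either forced to be present or
unconstrained. Up to a power of $z$, the hill therefore has generating function
\[
[p]_z[q]_z+z^{p+q-1}=[p]_z[q-1]_z+z^{q-1}[p+1]_z,
\]
with $p\in\{k,k+1\}$ and $q\in\{k',k'+1\}$. If $p=1$, this equals $[q+1]_z$. In
every case it is a sum of shifted polynomials $[r]_z$ with $r\geq\max\{2,k\}$. By
\eqref{eq:box}, the conditional characteristic function of the hill has modulus
at most $(1+[k]_t^2\theta^2)^{-ct}$.

Number the hills along the path. The odd-numbered hills are pairwise nonadjacent,
so they are independent given their complement. The same holds for the
even-numbered hills. This gives two bounds for $|\varphi|$, and their geometric
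mean gives (2).
\end{proof}

\section{A Local Limit Theorem}\label{sec:local}

Let $j$ be relevant. As $t$ goes from $0$ to $1$, the mean $\EE X$ increases
continuously from $0$ to a value at least $N-\frac12$. So there is a $t\in(0,1)$
with $\EE X=j$, and from now on $t$ has this value. Let $\ell_*$ be the largest
of $\ell_1,\dots,\ell_m$. We consider sequences of pairs $(w,j)$, all in the
ambient case or all in the parabolic case, and we pass to subsequences freely.

We use two standard facts. Log-concave probability measures on $\mathbb R$, point
masses included, are closed under convolution and weak limits
\cite{Prekopa,Borell}. Convergence of moment generating functions on an interval
around $0$ implies weak convergence \cite{Curtiss}.

\begin{lemma}\label{lem:weak}
If $V\to\infty$, then along a subsequence $(X-j)/\sqrt V$ converges in law to
$\nu*\nu$, where $\nu$ is a log-concave measure of mean zero.
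\end{lemma}

\begin{proof}
Put $\Lambda=V^{1/10}$, and call $\Gamma_i$ \emph{long} if $\ell_i>\Lambda$. For
large $V$, long chains occur only when $t>1/2$. Let $Y_i$ be the number of
elements of $I$ in the interior of a long chain $\Gamma_i$. Let $\omega$ be the
part of $I$ outside these interiors, and put $S=|\omega|$. Thus $X=S+\sum Y_i$.

\emph{The long chains.} If $\Gamma_i$ is free, put $U_i=Y_i$. Otherwise draw
$U_i$ independently, with $\PP(U_i=r)=t^r/\ell_i$ for $0\leq r<k_i$. Given
$\omega$, the $U_i$ are independent and have these same laws. So they are
independent of each other and of $S$. By Lemma~\ref{lem:moments} and
\eqref{eq:ell},
\[
\EE(Y_i-U_i)^2\leq C\ell_i^2\cdot\frac{3}{\ell_i}
+2k_i^2\cdot\frac{t^{k_i}}{\ell_i}\leq C\ell_i .
\]
Given $I$, the differences $Y_i-U_i$ are independent, and the law of each depends
only on $I\cap\Gamma_i$. The law of total variance and Lemma~\ref{lem:mixing}
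give
\[
\Var\sum(Y_i-U_i)\leq C\sum_{i\text{ long}}\ell_i\leq CV/\Lambda=o(V).
\]

Next add to each $U_i$ an independent variable with density proportional to $t^x$
on $[0,1)$. These additions have total variance $O(V/\Lambda^2)$. The new
variable has density proportional to $t^x$ on $[0,k_i)$, which is log-concave.
Since $k_i=k_{2m+1-i}$, the sum of the new variables is a sum of two independent
copies of one log-concave variable, of variance $O(V)$. After centering and
division by $\sqrt V$, it converges along a subsequence to $\nu_0*\nu_0$, with
$\nu_0$ log-concave of mean zero.

\emph{The remainder.} Put $\Psi(y)=\log\EE e^{yS}$ for $|y|\leq V^{-1/2}$. Then
$\Psi'''(y)$ is the third central moment of $S$ when the elements outside the
long interiors have activity $te^y$. Write $S=\sum Z_i$, where $0\leq Z_i\leq2$
for long chains and $0\leq Z_i\leq X_i$ for the others. We claim that
$\EE Z_i^3\leq Ct\Lambda^3$ under the modified measure.

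If $t\leq1/2$, all activities equal $te^y\leq2/3$, and Lemma~\ref{lem:moments}
applies. Suppose $t>1/2$ and $\Gamma_i$ is not long. By \eqref{eq:ell}, either
$k_i\leq2\Lambda$ or $1-t\geq1/(2\Lambda)$. In the first case the claim is
trivial. In the second, $1-te^y\geq1/(4\Lambda)$ for large $V$, and the claim
follows from the conditional geometric law of $X_i$ found in the proof of
Lemma~\ref{lem:moments}.

Since $2mt\leq V$, Lemma~\ref{lem:mixing} now gives
$|\Psi'''|\leq CV\Lambda^3=o(V^{3/2})$. It also gives $\Psi''(0)\leq CV$. By
Taylor's theorem, $(S-\EE S)/\sqrt V$ converges along a subsequence to a centered
Gaussian law, possibly degenerate. Take $\nu$ to be the convolution of $\nu_0$
with a centered Gaussian of half that variance.
\end{proof}

\begin{lemma}\label{lem:square}
Let $g$ be a continuous log-concave density with $g(0)>0$, and suppose that
$\gamma=g*g$ is of class $C^2$. Then $\gamma'(0)^2>\gamma(0)\gamma''(0)$.
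\end{lemma}

\begin{proof}
For $\epsilon>0$, the Cauchy--Binet formula expresses
$\gamma(0)^2-\gamma(\epsilon)\gamma(-\epsilon)$ as
\[
\iint_{y<y'}\bigl[g(y')g(y+\epsilon)-g(y)g(y'+\epsilon)\bigr]
\bigl[g(-y')g(-y-\epsilon)-g(-y)g(-y'-\epsilon)\bigr]\,dy\,dy' .
\]
Both brackets are nonnegative by log-concavity. Let $(-R,R)$ be the largest
symmetric open interval on which $g>0$, and put $u=\log g$ there. Dividing by
$\epsilon^2$ and applying Fatou's lemma, we find that
$\gamma'(0)^2-\gamma(0)\gamma''(0)$ is at least
\[
\iint_{-R<y<y'<R}g(y)g(y')g(-y)g(-y')
\bigl(u'(y)-u'(y')\bigr)\bigl(u'(-y')-u'(-y)\bigr)\,dy\,dy' .
\]
The concave function $u$ is not affine. If $R<\infty$, this is because $g$
vanishes at $R$ or $-R$. If $R=\infty$, it is because $g$ is integrable. So the
integrand, which is nonnegative, is positive for almost all $y$ near $-R$ and
$y'$ near $R$.
\end{proof}

\begin{proposition}\label{prop:local}
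Suppose that $V\to\infty$ and $V-2t\ell_*^2\geq\eta V$ for a fixed $\eta>0$. Then
\eqref{eq:goal} holds along a subsequence.
\end{proposition}

\begin{proof}
Let $\psi(\xi)=\EE e^{\mathrm i\xi(X-j)/\sqrt V}$. We first show that, along a
subsequence,
\begin{equation}\label{eq:decay}
|\psi(\xi)|\leq C'(1+|\xi|)^{-4}\qquad(|\xi|\leq\pi\sqrt V),
\end{equation}
where $C'$ may depend on the sequence. Let $\ell$ be the second largest of
$\ell_1,\dots,\ell_m$, counted with multiplicity, and put $s=V/\ell^2$.

If $s$ is bounded, then $t\to1$. Apply Lemma~\ref{lem:fourier}(1) to the four
chains belonging to the two longest runs, and \eqref{eq:decay} follows.

If $s\to\infty$, apply Lemma~\ref{lem:fourier}(2), discarding the two chains
belonging to the longest run. The remaining indices satisfy $\ell_i\leq\ell$ and
$t\sum\ell_i^2\geq\eta V-6\ell^2\geq\eta V/2$. By concavity,
$\log(1+\ell_i^2\theta^2)\geq(\ell_i/\ell)^2\log(1+\ell^2\theta^2)$. Hence
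\[
|\psi(\xi)|\leq(1+\xi^2/s)^{-c\eta s/2}.
\]
The right side decreases with $s$, so we may replace $s$ by the fixed value
$4/(c\eta)$. This proves \eqref{eq:decay}.

By Lemma~\ref{lem:weak}, we may assume that $\psi\to\hat\nu^2$ pointwise. Then
$|\hat\nu(\xi)|=O((1+|\xi|)^{-2})$, so $\nu$ has a continuous log-concave density
$g$, and $\gamma=g*g$ is $C^2$. Since $\nu$ has mean zero, $g(0)>0$.

Put $p_r=\PP(X=r)=f_rt^r/f(t)$. Fourier inversion gives
\[
p_{j+r}=\frac1{2\pi\sqrt V}\int_{|\xi|\leq\pi\sqrt V}
\psi(\xi)e^{-\mathrm ir\xi/\sqrt V}\,d\xi .
\]
By \eqref{eq:decay} and dominated convergence,
\[
V^{1/2}p_j\to\gamma(0),\qquad \pm V(p_{j\pm1}-p_j)\to\gamma'(0),\qquad
V^{3/2}(p_{j+1}-2p_j+p_{j-1})\to\gamma''(0).
\]
Apply \eqref{eq:defect} to the $p_r$. We get
$V^2(p_j^2-p_{j-1}p_{j+1})\to\gamma'(0)^2-\gamma(0)\gamma''(0)$, which is
positive by Lemma~\ref{lem:square}. The inequality $p_j^2>p_{j-1}p_{j+1}$ is
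equivalent to \eqref{eq:goal}.
\end{proof}

\section{A Dominant Run}\label{sec:long}

When one run carries almost all of $V$, the limit density has corners and
\eqref{eq:decay} fails. We then compute the second differences of $f$ directly.

\subsection{An exact formula}
Fix a run, of length $k$, and put
\[
\sigma^2=1+\sum_{\text{other runs}}k_i^2,\qquad \Delta=j-(N-k).
\]
By symmetry we may assume that $w=w_1\pL^kw_2$. Removing the chain of this run
from $P_w$ leaves two fences, possibly empty. Let $H_1$ and $H_2$ be their rank
polynomials, and put
\[
G=|H_1H_2|^2,\qquad M=G(1).
\]
By Proposition~\ref{prop:strict}, $G$ is symmetric unimodal. Apply the ambient
case of Lemma~\ref{lem:mixing} to each of the two fences. For every $0<s\leq1$,
the distribution proportional to $G_rs^r$ then has variance at most $C\sigma^2$.
Taking $s=1$ and using unimodality gives
\begin{equation}\label{eq:tails}
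\sum r^2G_r\leq C\sigma^2M,\qquad G_r\leq C\sigma^2M/|r|^3\quad(r\neq0).
\end{equation}

Let $(A_0,B_0)$ be the pair belonging to $w_1$. Since $w_1$ is empty or ends in
$\pR$, we can write $A_0=tH_1$ and $H_1=A_1+B_0$. Here $A_1$ is the polynomial
$A$ before the last move of $w_1$, or $A_1=0$ if $w_1$ is empty. Put
\[
D=A_0+(1-t)B_0=tA_1+B_0 .
\]
The run $\pL^k$ produces the pair $(t^kA_0,\,B_0+[k]_tA_0)$. Therefore
\[
(1-t)(A,B)=D\,\bu-t^kA_0\,\bv ,
\]
where $\bu$ and $\bv$ are the images of $(0,1)$ and $(t-1,1)$ under the moves of
$w_2$. The move $\pR$ sends these two vectors to $(t,1)$ and $(t^2,1)$. Hence
$u_1+u_2=H_2$, and $0\leq\bv\leq(1+t)\bu$ if $w_2$ is nonempty.

Substituting in $h$, we obtain
\begin{equation}\label{eq:second}
s_r:=f_{r+1}-2f_r+f_{r-1}=Y^-_r+Y^+_r-Y^0_r ,
\end{equation}
where
\begin{gather*}
Y^-=t^{N-k}D\bar A_0\,h(\bu,\bv),\qquad Y^+=t^{N+k}A_0\bar D\,h(\bv,\bu),\\
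Y^0=t^N\bigl(|D|^2h(\bu,\bu)+|A_0|^2h(\bv,\bv)\bigr).
\end{gather*}
If $w_2$ is empty, then $h(\bu,\bv)=t^{-1}$ and $h(\bv,\bu)\in\{1,t\}$. So in all
cases
\begin{equation}\label{eq:outer}
0\leq Y^\pm\leq t^{N\pm(k+1)}(t+2+t^{-1})\,G .
\end{equation}

To bound $Y^0$ from below, put
\[
Y'=(|A_1|^2+|B_0|^2)(|u_1|^2+|u_2|^2).
\]
Each of $A_1,B_0,u_1,u_2$ is zero or a monomial times the rank polynomial of a
fence. Thus $Y'$ is symmetric unimodal. Moreover $Y'\leq G$, $Y'(1)\geq M/4$, and
$Y'\leq|D|^2h(\bu,\bu)$. We claim that
\begin{equation}\label{eq:central}
\sum_{x<r\leq y}Y^0_{N+r}\geq\sum_{x<r\leq y}Y'_r
\qquad\text{whenever }x<y\leq-x .
\end{equation}
This is clear if $h(\bv,\bv)\geq0$. The only other possibility is the parabolic
case with $w_2$ empty, where $h(\bv,\bv)=1+(1-t)$. There the coefficients of
$(1-t)|A_0|^2$ over $(x,y]$ sum to $(|A_0|^2)_y-(|A_0|^2)_x$, which is
nonnegative by unimodality. This proves \eqref{eq:central}. In particular
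$Y^0_r\geq Y'_{r-N}\geq0$ for $r\leq N$.

\subsection{Log-concavity along the run}

\begin{proposition}\label{prop:long}
If $j$ is relevant and $\Delta/\sigma$ is sufficiently large, then
\eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
Here $o(\cdot)$ refers to $\Delta/\sigma\to\infty$. By
Proposition~\ref{prop:strict}, $f_{j-1}<f_j<f_{j+1}$. If $s_j\leq0$, then
\eqref{eq:defect} finishes the proof, so assume $s_j\geq1$.

By \eqref{eq:tails} and \eqref{eq:outer},
\begin{equation}\label{eq:small}
Y^-_j+Y^+_j\leq\frac{C\sigma^2M}{\Delta^3},\qquad
\sum_{r=j}^{2N-j}(Y_r^-+Y_r^+)\leq\frac{C\sigma^2M}{\Delta^2}=o(M).
\end{equation}
It follows that $1\leq s_j\leq C\sigma^2M/\Delta^3$, and in particular
$M\to\infty$. We also have
\[
f_j=\sum_{r<j}(j-r)s_r\leq\sum_{r<j}(j-r)(Y_r^-+Y_r^+)\leq CM(\Delta+\sigma).
\]
Hence $f_js_j=o(M^2)$. By \eqref{eq:defect}, it remains to show that both first
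differences at $j$ are at least $cM$.

Since $s_j>0$, we have $Y'_{j-N}\leq Y^0_j<Y_j^-+Y_j^+=o(M/\sigma)$. Now use the
unimodality of $Y'$ for $|r|\leq R\sigma$, and \eqref{eq:tails} for
$|r|>R\sigma$. For any fixed $R\geq1$ this gives
\[
\sum_{|r|\geq N-j}Y'_r\leq3R\sigma\cdot o(M/\sigma)+CM/R^2 .
\]
So this sum is $o(M)$, and therefore $\sum_{j-N<r\leq0}Y'_r\geq M/8-o(M)$.

Let $j^*$ be the mirror image of $j$, namely $2N-j$ in the ambient case and
$2N-1-j$ in the parabolic case. Then $j^*\geq N+1$, $f_{j^*}=f_j$, and
$f_{j^*-1}\leq f_{j+1}+1$. Summing \eqref{eq:second} and using
\eqref{eq:central} and \eqref{eq:small}, we get
\[
2(f_{j+1}-f_j)+1\geq-\sum_{j<r<j^*}s_r\geq M/8-o(M).
\]
Since $M\to\infty$ and $s_j=o(M)$, both $f_{j+1}-f_j$ and $f_j-f_{j-1}$ are at
least $M/16-o(M)$.
\end{proof}

\begin{lemma}\label{lem:dominant}
Suppose that $V\to\infty$ and $V-2t\ell_*^2=o(V)$. Then $\Delta/\sigma\to\infty$
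for the longest run.
\end{lemma}

\begin{proof}
The hypotheses give $\ell_*\to\infty$, $t\to1$, and $\sum\ell_i^2=o(\ell_*^2)$,
where the sum is over the other runs. For these runs,
$1-t^{k_i}=(1-t)\ell_i\leq\ell_i/\ell_*=o(1)$, so $k_i\leq2\ell_i$. Thus
$\sigma=o(\ell_*)$.

Let $\mathcal F$ be the event that both chains of the longest run are free. By
Lemma~\ref{lem:moments}, $\PP(\mathcal F)\to1$. Since $\Var X\leq C\ell_*^2$, it
follows that $\EE(X\mid\mathcal F)=j+o(\ell_*)$.

Given $\mathcal F$, the number of elements in each of the two interiors takes no
value with probability above $1/\ell_*$. Its mean is therefore at least
$(\ell_*-1)/2$.

In the ambient case, the elements outside these interiors have generating
function $t^{N-k+1}G$. The derivative of the mean of their number with respect to
$\log t$ is the variance, which is $O(\sigma^2)$ on $(0,1]$. So that mean is at
least $N-k-C(1-t)\sigma^2$. In the parabolic case we condition further on an
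event of probability at least $1/2$, since the peak among $N,N'$ can always be
deleted. This moves the mean by $O(\sigma)$.

Finally $1-t\leq1/\ell_*$, so both error terms are $o(\ell_*)$. Hence
$j\geq N-k+\ell_*-o(\ell_*)$.
\end{proof}

\section{Proof of Main Result}\label{sec:proof}

Every set of valleys is an admissible ideal. An admissible ideal of size $r$ is a
union of initial segments of the chains through its valleys, so there are
$O_r(1)$ such ideals with a given set of valleys. Therefore
\begin{equation}\label{eq:edge}
f_0=1,\qquad f_1=m+1,\qquad f_r=\binom{m+1}{r}+O_r(m^{r-1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (1) is Proposition~\ref{prop:strict}. If Part (2) were false, there would be
a sequence of pairs $(w,j)$, with $j$ relevant and $f_j\to\infty$, for which
\eqref{eq:goal} always fails. After passing to a subsequence, one of three things
happens.

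Suppose $V$ is bounded. By Lemma~\ref{lem:moments}, $j=\EE X\leq CV$, so we may
take $j$ constant. By \eqref{eq:edge}, $f_j\to\infty$ forces $m\to\infty$, and
then $f_j^2/(f_{j-1}f_{j+1})\to(j+1)/j>1$. This is a contradiction.

Suppose $V\to\infty$ and $V-2t\ell_*^2\geq\eta V$ for some fixed $\eta>0$. Then
Proposition~\ref{prop:local} gives a contradiction.

Suppose $V\to\infty$ and $V-2t\ell_*^2=o(V)$. Then Lemma~\ref{lem:dominant} and
Proposition~\ref{prop:long} give a contradiction.
\end{proof}

One more observation is needed for the case in which all partial quotients are
large.

\begin{lemma}\label{lem:series}
Let $g(t)=1+t/(1-t)^2$. For every $e\geq0$, the coefficients of $g^e/(1-t)^2$ are
strictly log-concave.
\end{lemma}

\begin{proof}
Let $u=\sum_{r\geq0}u_rt^r$ have positive, nondecreasing, log-concave
coefficients. We show that $gu$ has the same three properties. The first two are
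clear. For the third, it suffices to show for each $\rho>1$ that the coefficients
$\phi_r$ of $(1-\rho t)gu$ stay negative once they become negative.

Put $y=(1-\rho t)u$. The ratio $y_r/u_r$ is nonincreasing, so $y_r\leq0$ implies
$y_{r+1}\leq y_r$. Hence the partial sums $S_r=y_0+\dots+y_r$ start positive,
rise, and then fall. Since $g=1/(1-t)+t^2/(1-t)^2$, we have
$\phi_r=S_r+\sum_{i\leq r-2}S_i$. If $\phi_r<0$, then $S_r<0$ and $y_r\leq0$.
Consequently $\phi_{r+1}-\phi_r=y_{r+1}+S_{r-1}\leq S_r<0$, as required.

By induction, $u=g^e/(1-t)$ is log-concave. Its partial sums $U_r$ satisfy
\[
U_r^2-U_{r-1}U_{r+1}=u_0u_r+\sum_{i<r}(u_{i+1}u_r-u_iu_{r+1})>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We may take $K$ to be an integer. For relevant $j$,
Proposition~\ref{prop:strict} and \eqref{eq:edge} give $f_j\geq m+j$. So
\eqref{eq:goal} can fail only if $m<K$ and $j<K$. This proves (1) when $m\geq K$.

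An admissible ideal of size at most $K$ does not contain the peak of any chain
with $k_i>K$. If every $q_i\geq K+2$, then every $k_i>K$, and such ideals are
chosen independently above each valley. There are $m-1$ valleys lying on two
chains and two valleys lying on one. Hence $f_0,\dots,f_K$ are the first
coefficients of $g^{m-1}/(1-t)^2$, and Lemma~\ref{lem:series} completes (1).

For the same reason, $f_0,\dots,f_K$ are unchanged if each $k_i$ is replaced by
$\min\{k_i,K+1\}$. If some run is actually shortened, the new word has
$N\geq K+2$, so every $1\le j<K$ is still relevant. This proves (3).

For (2), count the ideals of $P_w$ that contain every valley and no peak. This
gives $a+b=A(1)+B(1)\geq k_1\cdots k_m$. At most $2x(1+\log x)^{m-1}$ words with
$m$ runs satisfy $k_1\cdots k_m\leq x$. Now sum over $m<K$.
\end{proof}

\section{Further Remarks}\label{sec:remarks}

\emph{On the full conjecture.} Theorem~\ref{th:main} says nothing about
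eigenvalues of multiplicity below $K$. It therefore does not contain the families
in \cite{Coll,MR}, whose continued fractions are short. An explicit value of $K$
would turn Corollary~\ref{cor:main}(3) into a definite computation. The finite
set there may still represent infinitely many failures, so we do not claim that
the exceptional pairs are finite in number. No exceptional pair is known to us.

\emph{On doubling.} Log-concavity cannot simply be inherited from the fence, as
unimodality is in \cite{GILM}. For $\fp(2,3)$ the rank polynomial
$1+t+2t^2+t^3$ is not log-concave, although the two spectra have multiplicities
$(1,3,5,5,3,1)$ and $(1,3,5,7,5,3,1)$. That every run occurs twice in $\Pi$ is
what produces the convolution square in Lemma~\ref{lem:weak} and the
fourth-power decay in \eqref{eq:decay}.

\end{document}
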